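\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Canonical forms with compact support]{Canonical forms with compact support on the Vorono\"i complex, and unstable cohomology of $\GL_g(\Z)$ and $\SL_g(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

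\begin{abstract}
We give a short proof of Brown's theorems that the forms $\tr((X^{-1}dX)^{4k+1})$ produce non-zero unstable classes for $\GL_g(\Z)$ and $\SL_g(\Z)$, and non-zero classes on the link of the moduli space of tropical abelian varieties. The original proof extends these forms to a bordification made of iterated blow-ups. We instead pull them back along an explicit self-map of the Vorono\"i complex and extend by zero. The result is smooth by the Cauchy--Binet formula and one inequality between monomials.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove the cohomological theorems of \cite{Brown} without constructing a bordification. We state them first, and then give the formula on which the proof rests. All cohomology has real coefficients.

\subsection{Cohomological results}
Let $\PP_g$ be the cone of positive definite real symmetric $g\times g$ matrices. It has dimension $d_g=\binom{g+1}{2}$, and $\Gamma_g=\GL_g(\Z)$ acts on it by $X\mapsto\gamma^TX\gamma$. One has $H^\bullet(\Gamma_g)=H^\bullet(\PP_g/\Gamma_g)$, and we write $H_c^\bullet(\Gamma_g)$ for $H_c^\bullet(\PP_g/\Gamma_g)$. The \emph{canonical forms} are the polynomials in the closed invariant forms
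\[ \omega^{4k+1}=\tr\big((X^{-1}dX)^{4k+1}\big),\qquad k\geq 1 . \]
For odd $g>1$, let $\Omega(g)$ be the real exterior algebra on $\omega^5,\omega^9,\ldots,\omega^{2g-1}$. It is the direct sum of the subalgebra $\Omega_{nc}(g)$ on $\omega^5,\ldots,\omega^{2g-5}$ and the ideal $\Omega_c(g)$ generated by $\omega^{2g-1}$. Elements of $\Omega_c(g)$ are said to be of \emph{compact type}.

\begin{thm}[Brown]\label{thm:main}
For odd $g>1$ and every $n$, there are injective linear maps
\begin{align*}
(i)\quad & \Omega^n_{nc}(g)\hookrightarrow H^n(\GL_h(\Z)) \qquad\text{for all } h\geq g,\\
(ii)\quad & \Omega^n_{c}(g)\hookrightarrow H_c^{n+1}(\GL_g(\Z)),\\
(iii)\quad & \Omega^n_{c}(g)\hookrightarrow H_c^{n+2}(\GL_{g+1}(\Z)),\\
(iv)\quad & \Omega^n_{nc}(g)\hookrightarrow H^n(\SL_h(\Z)) \qquad\text{for all } h\geq g,\\
(v)\quad & \Omega^n_{nc}(g)\oplus\Omega_c^{d_{g+1}-n-2}(g)\hookrightarrow H^n(\SL_{g+1}(\Z)).
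\end{align*}
The maps $(i)$ and $(iv)$ send a form to its class. The map $(ii)$, and the map $(i)$ for $h=g$, have canonical left inverses.
\end{thm}

\subsection{Tropical abelian varieties}
Let $L_g$ be the link of the moduli space of tropical abelian varieties, denoted $|L\mathcal A_g^{\mathrm{trop}}|$ in \cite{Brown}. It is a compact space glued from Vorono\"i cells (\S\ref{sect:voronoi}), and it contains $M_g=\R_{>0}\backslash\PP_g/\Gamma_g$ as the complement of a subcomplex $\partial L_g$.

\begin{thm}[Brown]\label{thm:trop}
Let $g>1$ be odd. To each $\omega\in\Omega_c^n(g)$ one can attach a closed $n$-form $\omega_c$ on $L_g$, with compact support in $M_g$, such that:
\begin{enumerate}
\item[(a)] if $\sigma$ is an $n$-dimensional Vorono\"i cell meeting $\PP_g$, then $\int_\sigma\omega$ converges absolutely and equals $\int_\sigma\omega_c$;
\item[(b)] $\omega\mapsto[\omega_c]$ is an injective map of graded algebras $\Omega_c^\bullet(g)\to H^\bullet(L_g)$.
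\end{enumerate}
\end{thm}

A class in $H^n(L_g,\partial L_g)=H^n_c(M_g)$ is determined by its integrals over Vorono\"i cells. So (a) shows that our classes are exactly those of \cite{Brown}.

\subsection{The compactly supported representative}
A point $X$ of a Vorono\"i cell is a convex combination $\sum_v b_v(X)\,vv^T$ of rank one matrices, with piecewise linear coefficients $b_v$. Put
\begin{equation}\label{eq:f}
f(y)=e^{-1/y}\quad (y>0),\qquad f(y)=0\quad (y\leq 0),
\end{equation}
and, for a small $\varepsilon>0$,
\begin{equation}\label{eq:A}
A(X)=\sum_v f\big(b_v(X)-\varepsilon\big)\,vv^T .
\end{equation}
The matrix $A(X)$ is singular whenever $X$ is close to the boundary. We define $\omega_c$ to be $A^*\omega$ where $A$ is invertible, and zero elsewhere.

The main point is that this form is smooth. Granting that, the theorems follow from two observations. First, $A$ has degree one on every cell, so integrals are unchanged. Second, $\omega_c$ vanishes on block diagonal matrices, and these contain a cone over $\partial L_g$.

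\subsection{Discussion of earlier work}
Borel \cite{Borel} proved $(iv)$ in a range of small degrees. Statement $(i)$ was announced by Lee \cite{Lee} and appears in Franke's work on Eisenstein cohomology \cite{Franke}. Theorems \ref{thm:main} and \ref{thm:trop} are the first two theorems of \cite{Brown}. Their proof there uses an algebraic model of the Borel--Serre compactification, an auxiliary complex which stands in for the reductive Borel--Serre compactification, and the acyclicity of the inflation complex of \cite{BBCMMW}. We know of no other proof of the full statements; the recent paper \cite{BPP} also takes the classes from \cite{Brown}. For the single generator $\omega^{2g-1}$, the integrals over simplices have been studied by other methods in \cite{BS,Portner,Rojas}. A top degree cocycle given by volumes of such simplices appears in \cite{AGM}.

Several ideas below are borrowed. Detecting the classes by pairing them into the volume form is the strategy of \cite{Lee,Brown}. The cone in \S\ref{sect:cone} is the inflation of \cite{BBCMMW}; block sums and the rank one class also underlie the Hopf algebras of \cite{AMP,BCGP}. Lemma \ref{lem:jacobi} is a classical identity going back to Jacobi and Kirchhoff (see \cite{BT}). Lemma \ref{lem:power} is power counting in a Hepp sector with the greedy basis, as in \cite{Panzer}. What we add is the form $\omega_c$, the proof of its smoothness, and the direct deduction of both theorems from it.

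\subsection{Plan}
Section \ref{sect:forms} recalls two algebraic facts about canonical forms, and \S\ref{sect:infinity} proves the smoothness statement. The forms $\omega_c$ are constructed in \S\ref{sect:compact}, and the theorems are deduced in \S\ref{sect:classes}. Apart from elementary analysis and topology, we use Vorono\"i's reduction theory, the de Rham theorem for simplicial complexes, and the first fundamental theorem for the orthogonal group. No result of \cite{Brown} is used. The bordifications of \cite{Brown}, and their applications to the Torelli map and to motives, are not treated here.

\section{Canonical forms}\label{sect:forms}

\subsection{Basic identities}
If $\theta$ is a square matrix of one-forms, then $\tr\theta^{2j}=0$ for $j\geq1$, by cyclicity of the trace. Take $\theta=dX\,X^{-1}$, so that $\omega^{4k+1}=\tr\theta^{4k+1}$. Since $d\theta=\theta^2$, this form is closed. It is invariant under $\GL_g(\R)$, which acts on $\theta$ by conjugation. It is unchanged when $X$ is replaced by $X\oplus1$. It is also unchanged when $X$ is multiplied by a positive function, since this adds a scalar one-form to $\theta$ and does not alter $\theta^2$. Canonical forms therefore descend to $M_g$.

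\begin{lem}\label{lem:AL}
Let $\theta$ be a $g\times g$ matrix of one-forms. Then $\theta^{2g}=0$. If $\theta$ preserves a subspace $0\neq K\subsetneq\R^g$, then $\tr\theta^{2g-1}=0$.
\end{lem}

\begin{proof}
The first statement is the Amitsur--Levitzki theorem, with Rosset's proof \cite{Rosset}: the entries of $\theta^2$ commute and all its powers have trace zero, so $(\theta^2)^g=0$ by Cayley--Hamilton. If $\theta$ preserves $K$, it is block triangular with diagonal blocks of size at most $g-1$. The $(2g-2)$th powers of these blocks vanish.
\end{proof}

\subsection{The volume form}
An element $\gamma\in\GL_g(\R)$ acts on symmetric matrices with determinant $\det(\gamma)^{g+1}$. So for odd $g$ the orbifold $M_g$, of dimension $\ell_g=d_g-1$, is orientable. The next lemma is classical; the proof is modelled on \cite{Itoh}.

\begin{lem}\label{lem:vol}
For odd $g>1$, the form $\vol_g=\omega^5\wedge\omega^9\wedge\cdots\wedge\omega^{2g-1}$ has degree $\ell_g$ and vanishes nowhere on $\R_{>0}\backslash\PP_g$.
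\end{lem}

\begin{proof}
By invariance it suffices to work at the identity matrix. The tangent space consists of the traceless symmetric matrices, and $\theta=dX$. By the first fundamental theorem \cite{Weyl}, the $O(g)$-invariant tensors are spanned by complete contractions of indices. Hence the invariant alternating forms are generated by the $\tr\theta^j$. These vanish for $j=1$, for even $j$, for $j\equiv3\pmod4$ (transpose), and for $j\geq2g$. So $\omega^5,\ldots,\omega^{2g-1}$ generate the invariants. As $g$ is odd, a non-zero form of top degree is invariant. The only monomial of degree $\ell_g=5+9+\cdots+(2g-1)$ is $\vol_g$, which is therefore non-zero.
\end{proof}

\section{Behaviour of forms of compact type at infinity}\label{sect:infinity}

In this section $g>1$ is odd, and $v_1,\ldots,v_N$ are non-zero vectors in $\Z^g$. For $x\in\R_{\geq0}^N$ put
\[ A=\sum_{e=1}^N x_e\,v_ev_e^T,\qquad \Psi=\det A . \]

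\subsection{Sums over bases}
A \emph{basis} is a subset $B\subset\{1,\ldots,N\}$ such that $(v_e)_{e\in B}$ is a basis of $\R^g$. Write $x^B=\prod_{e\in B}x_e$, and let $c_B\geq1$ be the square of the determinant of these vectors. The Cauchy--Binet formula gives $\Psi=\sum_Bc_Bx^B$. Where $\Psi\neq0$, put
\[ p_B=c_Bx^B/\Psi\ \in[0,1]. \]
For $e\in B$, let $\pi_{B,e}$ be the projection onto $\R v_e$ along the other vectors of $B$.

\begin{lem}\label{lem:jacobi}
Where $\Psi\neq 0$, one has $x_e\,v_ev_e^TA^{-1}=\sum_{B\ni e}p_B\,\pi_{B,e}$.
\end{lem}

\begin{proof}
Let $u\in\R^g$. Expand $\det(A+s\,x_euv_e^T)$ by Cauchy--Binet and differentiate at $s=0$. By Cramer's rule the result is
\[ \Psi\,x_e\,v_e^TA^{-1}u=\sum_{B\ni e}c_Bx^B\,u_{B,e}, \]
where $u_{B,e}$ is the coefficient of $v_e$ when $u$ is written in the basis $B$. Multiply by $v_e/\Psi$.
\end{proof}

\subsection{Power counting}

\begin{defn}
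A set $\BB$ of bases is \emph{reducible} if there is a subspace $0\neq K\subsetneq\R^g$ such that, for every $B\in\BB$, the space $K$ is spanned by some of the $v_e$ with $e\in B$. Otherwise $\BB$ is \emph{irreducible}.
\end{defn}

An irreducible set is non-empty, and it stays irreducible when further bases are added.

\begin{lem}\label{lem:power}
Let $\BB$ be irreducible and let $S$ be the union of its members. Where $\Psi\neq0$,
\[ \prod_{B\in\BB}\frac{x^B}{\Psi}\ \leq\ \frac{\min_{e\in S}x_e}{\max_{1\leq e\leq N}x_e}\ . \]
\end{lem}

\begin{proof}
By continuity, and after relabelling, we may assume that $x_1\geq\cdots\geq x_N>0$. Let $K_j$ be the span of $v_1,\ldots,v_j$, with $K_0=0$, and let $G=\{j:K_j\neq K_{j-1}\}$ be the greedy basis. Since $\Psi\geq x^G$, every basis $B$ satisfies
\[ \frac{x^B}{\Psi}\leq\frac{x^B}{x^G}=\prod_{j<N}\Big(\frac{x_{j+1}}{x_j}\Big)^{a_j(B)},\qquad a_j(B)=\dim K_j-\big|B\cap\{1,\ldots,j\}\big|\geq0 . \]
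Let $m$ be the largest element of $S$, and let $1\leq j<m$. Suppose that $a_j(B)=0$ for all $B\in\BB$. Then each $B\in\BB$ contains a basis of $K_j\neq0$, so $K_j=\R^g$ by irreducibility. But then every $B\in\BB$ lies in $\{1,\ldots,j\}$, which contradicts $m\in S$. Thus $\sum_{B\in\BB}a_j(B)\geq1$ for all $j<m$, and the product is at most $\prod_{j<m}x_{j+1}/x_j=x_m/x_1$.
\end{proof}

\subsection{Extension by zero}
Now substitute $x_e=f(y_e)$, with $f$ as in \eqref{eq:f}. Let $W\subset\R^N$ be the open set where at least one $y_e$ is positive, and let $W^\circ\subset W$ be the open set where $\Psi\neq0$. We write $\partial_e=\partial/\partial y_e$.

\begin{prop}\label{prop:smooth}
Let $\omega\in\Omega_c(g)$, and let $R$ be a polynomial in the entries of the matrices $(\partial_eA)A^{-1}$. Extend the form $R\cdot A^*\omega$ by zero from $W^\circ$ to $W$. The extension is smooth, and all its derivatives vanish on $W\setminus W^\circ$. In particular, the extension of $A^*\omega$ is closed.
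\end{prop}

\begin{proof}
Throughout, a product containing a factor $p_B$ is taken to be zero wherever $x^B=0$. Let $\II$ be the vector space of functions on $W$ spanned by the products
\begin{equation}\label{eq:phi}
\varphi=\frac{p_{B_1}\cdots p_{B_k}}{y_{e_1}\cdots y_{e_m}},\qquad \{B_1,\ldots,B_k\}\text{ irreducible},\quad e_1,\ldots,e_m\in S=B_1\cup\cdots\cup B_k .
\end{equation}
Repetitions are allowed. These functions vanish on $W\setminus W^\circ$, and $\II$ is stable under multiplication by $p_B/y_e^2$ for $e\in B$. It suffices to show that the coefficients of $R\cdot A^*\omega$ lie in $\II$, and that every element of $\II$ is differentiable with partial derivatives in $\II$.

\emph{The coefficients lie in $\II$.} We have $dx_e=x_e\,dy_e/y_e^2$ for $y_e>0$, and $dx_e=0$ otherwise. Lemma \ref{lem:jacobi} therefore gives, on $W^\circ$,
\begin{equation}\label{eq:theta}
dA\,A^{-1}=\sum_Bp_B\,\theta_B,\qquad\text{where}\quad \theta_B=\sum_{e\in B}\pi_{B,e}\,\frac{dy_e}{y_e^2}\ .
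\end{equation}
Consider $\tr(\sum_Bt_B\theta_B)^{2g-1}$ as a polynomial in commuting indeterminates $t_B$. If $\BB$ is reducible, then the $\theta_B$ with $B\in\BB$ preserve a common subspace $0\neq K\subsetneq\R^g$. By Lemma \ref{lem:AL}, the polynomial vanishes identically once we set $t_B=0$ for all $B\notin\BB$. So a monomial $t_{B_1}\cdots t_{B_{2g-1}}$ can occur only if $\{B_1,\ldots,B_{2g-1}\}$ is irreducible. Its coefficient is a constant linear combination of products of the $dy_e/y_e^2$ with $e\in\bigcup B_i$. Putting $t_B=p_B$, we see that $A^*\omega^{2g-1}$ has coefficients in $\II$.

By \eqref{eq:theta}, the space $\II$ is stable under multiplication by the entries of $(\partial_eA)A^{-1}$. Since $\omega$ is the product of $\omega^{2g-1}$ and a canonical form, $R\cdot A^*\omega$ also has coefficients in $\II$.

\emph{Differentiation preserves $\II$.} Let $\varphi$ be as in \eqref{eq:phi}, and let $O\subset W^\circ$ be the open set where $y_e>0$ for all $e\in S$. On $O$ the function $\varphi$ is smooth, and for $B=B_1,\ldots,B_k$ we have
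\[ dp_B=p_B\Big(\sum_{e\in B}\frac{dy_e}{y_e^2}-\sum_{B'}\sum_{e\in B'}p_{B'}\frac{dy_e}{y_e^2}\Big). \]
Hence $\partial_e\varphi$ agrees on $O$ with an element of $\II$, every term of which contains $p_{B_1}\cdots p_{B_k}$ and so vanishes outside $O$.

It remains to check that $\varphi$ is differentiable, with derivative zero, at a point $y^0\in W\setminus O$. Outside $O$ we have $\varphi=0$. For $y\in O$, put $t=\min_{e\in S}y_e$. Some $e\in S$ has $y^0_e\leq0$, so $0<t\leq|y-y^0|$. Near $y^0$ the quantity $\max_ex_e$ is bounded away from zero. Lemma \ref{lem:power} then gives
\[ |\varphi(y)|\leq \mathrm{const}\cdot t^{-m}e^{-1/t}\leq\mathrm{const}\cdot|y-y^0|^2 . \qedhere \]
\end{proof}

\begin{example}
Let $g=3$, and take the three standard basis vectors together with their three differences. By \cite{BrownSigma}, in the coordinates $x$ one has
\[ A^*\omega^5=\pm\,10\ \frac{x_1\cdots x_6}{\Psi^2}\ \sum_{e=1}^6(-1)^e\bigwedge_{e'\neq e}\frac{dx_{e'}}{x_{e'}}\ . \]
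Order the variables so that $x_1\geq\cdots\geq x_6$. Then $\Psi\geq x_1x_2x_4$, so $x_1\cdots x_6/\Psi^2\leq x_6/x_1$. After the substitution $x_e=f(y_e)$, this exponentially small factor absorbs the poles of $dx_e/x_e=dy_e/y_e^2$.
\end{example}

\section{Compactly supported forms on the Vorono\"i complex}\label{sect:compact}

\subsection{The Vorono\"i complex}\label{sect:voronoi}
Let $\PP_g^{\mathrm{rt}}$ be the set of positive semi-definite matrices whose kernel is defined over $\mathbb Q$. For $Q\in\PP_g$, the \emph{Vorono\"i cell} $\sigma_Q$ is the convex hull of the matrices $vv^T$, where $v$ runs over the vectors in $\Z^g\setminus\{0\}$ which minimise $v^TQv$. Vorono\"i's theorem \cite{Voronoi,Martinet} (see also \cite{BBCMMW}) states that the cones over these polytopes form a $\Gamma_g$-invariant polyhedral decomposition of $\PP_g^{\mathrm{rt}}$, which has finitely many orbits and is locally finite on $\PP_g$.

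Minimal vectors are primitive, and $vv^T$ spans an extreme ray of the semi-definite cone. The cells therefore fit together into a polyhedral complex $T_g$ which meets each ray of $\PP_g^{\mathrm{rt}}$ exactly once. Its singular matrices form a subcomplex $\partial T_g$. A cell outside $\partial T_g$ has positive definite interior and finite stabiliser. By definition,
\[ L_g=T_g/\Gamma_g,\qquad\partial L_g=\partial T_g/\Gamma_g,\qquad M_g=L_g\setminus\partial L_g . \]

The word \emph{simplex} will refer to the barycentric subdivision of $T_g$, where the barycentre of a cell is the mean of its vertices. An element of $\Gamma_g$ which preserves a simplex fixes it pointwise, so $L_g$ is a finite $\Delta$-complex. A \emph{form} on $L_g$ is an invariant family of smooth forms on the closed simplices, compatible with restriction to faces. Forms on open subsets are defined in the same way.

Such forms satisfy the Poincar\'e lemma, admit partitions of unity, and extend from subcomplexes \cite[\S7]{Sullivan}, \cite[Ch.~2]{Dupont}. They therefore compute ordinary, relative and compactly supported cohomology, and the comparison with chains is given by integration. In particular $H_c^\bullet(M_g)=H^\bullet(L_g,\partial L_g)$. For odd $g$, Stokes' formula on the oriented orbifold $M_g$ gives a pairing
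\begin{equation}\label{eq:pairing}
H_c^n(M_g)\otimes H^{\ell_g-n}(M_g)\To\R,\qquad[\alpha]\otimes[\beta]\mapsto\int_{M_g}\alpha\wedge\beta .
\end{equation}

\subsection{Definition of $\omega_c$}
For a primitive vector $v$, taken up to sign, define $b_v:T_g\to[0,1]$ as follows. It is affine on each simplex. At the barycentre of a cell with $k$ vertices it equals $1/k$ if $vv^T$ is one of those vertices, and $0$ otherwise. Then
\[ \sum_vb_v(X)=1,\qquad\sum_vb_v(X)\,vv^T=X, \]
and $b_v$ vanishes on every cell which does not contain $vv^T$.

Fix $\varepsilon>0$ such that every cell has fewer than $1/\varepsilon$ vertices, and define $A(X)$ by \eqref{eq:A}. At each point some $b_v$ exceeds $\varepsilon$. So we may also put
\[ \Phi(X)=A(X)\Big/\sum_vf\big(b_v(X)-\varepsilon\big). \]
The map $\Phi:T_g\to T_g$ is equivariant, is smooth on each simplex, and sends every cell into itself.

\begin{defn}
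Let $g>1$ be odd and $\omega\in\Omega_c(g)$. On each simplex, set $\omega_c=A^*\omega=\Phi^*\omega$ on the set $U=\{\det A\neq0\}$, and $\omega_c=0$ elsewhere.
\end{defn}

\begin{lem}\label{lem:support}
This defines a closed form $\omega_c$ on $L_g$ with compact support in $M_g$. The map $\omega\mapsto\omega_c$ is linear and multiplicative.
\end{lem}

\begin{proof}
Consider a simplex in a cell with vertices $v_ev_e^T$, $1\leq e\leq N$. On it, $\omega_c$ is the pull-back of the form of Proposition \ref{prop:smooth} under the affine map $y_e=b_{v_e}-\varepsilon$ to $W$. So it is smooth and closed. Invariance, compatibility with faces, linearity and multiplicativity are clear from the definition.

If $A(X)$ is invertible, there are $g$ independent integer vectors $w_i$ with $b_{w_i}(X)>\varepsilon$. Then $X\geq\varepsilon\sum_i w_iw_i^T$, and so $\det X\geq\varepsilon^g$. This inequality defines a closed subset of the compact space $L_g$ which is disjoint from $\partial L_g$.
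\end{proof}

\subsection{Integrals}
We continue to assume that $g>1$ is odd.

\begin{lem}\label{lem:cells}
Let $\omega\in\Omega_c^n(g)$, and let $\sigma\not\subset\partial T_g$ be an oriented cell of dimension $n$. Then $\int_\sigma\omega$ converges absolutely and equals $\int_\sigma\omega_c$.
\end{lem}

\begin{proof}
Let $\sigma^\circ$ be the interior of $\sigma$. Suppose that $\Phi$ sends an interior point of an $n$-simplex of $\sigma$ to $\partial\sigma$. Then $\Phi$ is not a local diffeomorphism there, so its Jacobian vanishes, and so does $\omega_c$. Hence $\int_\sigma\omega_c$ is the integral of $\Phi^*\omega$ over $\sigma\cap\Phi^{-1}(\sigma^\circ)$.

The linear homotopy from $\Phi$ to the identity preserves all faces, so $\Phi$ has degree one on $(\sigma,\partial\sigma)$. By Sard's theorem, almost every point of $\sigma^\circ$ has finitely many preimages in $\sigma$, at which the signs of the Jacobian add up to $1$. The change of variables formula now gives $\int_\sigma|\omega|\leq\int_\sigma|\omega_c|<\infty$, and then $\int_\sigma\omega=\int_\sigma\omega_c$.
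\end{proof}

\begin{prop}\label{prop:pairing}
Let $\omega\in\Omega_c^n(g)$ and $\eta\in\Omega^{\ell_g-n}(g)$. Then
\[ \int_{M_g}\omega_c\wedge\eta=\int_{M_g}\omega\wedge\eta . \]
\end{prop}

\begin{proof}
For $s>0$, the map $X\mapsto A(X)+sX$ sends $T_g\cap\PP_g$ equivariantly to $\PP_g$, and it is joined to the inclusion by a linear homotopy. The pull-back $\eta_s$ of $\eta$ along it is thus cohomologous to $\eta$ on $M_g$. By \eqref{eq:pairing},
\[ \int_{M_g}\omega_c\wedge\eta=\int_{M_g}\omega_c\wedge\eta_s\qquad\text{for all }s>0 . \]
As $s\to0$, the integrand tends pointwise to $(\omega\wedge\eta)_c$. We claim that it is bounded independently of $s$.

Work on one simplex, in affine coordinates, and let $\partial$ be a coordinate vector field. For a family $Y$ of positive definite matrices, let $\rho(Y)$ be the least $c\geq 0$ such that $-cY\leq\partial Y\leq cY$. This is the operator norm of $Y^{-1/2}(\partial Y)Y^{-1/2}$, and also the spectral radius of $(\partial Y)Y^{-1}$. From its definition, on $U$ we have
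\[ \rho(A+sX)\leq\max\big(\rho(A),\rho(X)\big). \]
Here $\rho(X)$ is bounded, because $\det X\geq\varepsilon^g$ on $U$. Also $\rho(A)$ is at most a constant multiple of $R=1+\sum_e\|(\partial_eA)A^{-1}\|^2$, where $\|\cdot\|$ is the Euclidean norm on matrices. The coefficients of $\eta_s$ are polynomials of degree $\ell_g-n$ in the entries of the matrices $Y^{-1/2}(\partial Y)Y^{-1/2}$, with $Y=A+sX$. They are therefore $O(R^{\ell_g-n})$ on $U$, uniformly in $s$. By Proposition \ref{prop:smooth} the form $R^{\ell_g-n}\omega_c$ is bounded, which proves the claim.

Dominated convergence gives $\int_{M_g}\omega_c\wedge\eta=\int_{M_g}(\omega\wedge\eta)_c$. Finally, apply Lemma \ref{lem:cells} to $\omega\wedge\eta\in\Omega_c(g)$ on each of the finitely many orbits of top-dimensional cells.
\end{proof}

\begin{rem}
The form $\omega_c$ is cohomologous to $\omega$ on $M_g$. Indeed, if $\varepsilon$ is replaced in \eqref{eq:A} by a parameter $t\in[0,\varepsilon]$, then Proposition \ref{prop:smooth} gives a closed form on $L_g\times[0,\varepsilon]$. At $t=0$ the map $A$ sends positive definite matrices to positive definite matrices, and is linearly homotopic to the inclusion.
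\end{rem}

\section{Cohomology classes}\label{sect:classes}

\subsection{Classes on $M_g$}

\begin{prop}\label{prop:Mg}
Let $g>1$ be odd. The maps
\[ \Omega_c^\bullet(g)\to H_c^\bullet(M_g),\quad\omega\mapsto[\omega_c],\qquad\text{and}\qquad\Omega_{nc}^\bullet(g)\to H^\bullet(M_g),\quad\eta\mapsto[\eta], \]
are injective and have canonical left inverses.
\end{prop}

\begin{proof}
The exterior product $\Omega_c^n(g)\otimes\Omega_{nc}^{\ell_g-n}(g)\to\R\,\vol_g$ is a perfect pairing, since it matches each monomial with the complementary one. The integral $\int_{M_g}\vol_g$ is finite by Lemma \ref{lem:cells} and non-zero by Lemma \ref{lem:vol}. By Proposition \ref{prop:pairing}, the pairing \eqref{eq:pairing} therefore pulls back to a perfect pairing between $\Omega_c^n(g)$ and $\Omega_{nc}^{\ell_g-n}(g)$. So both maps are injective, and pairing with the image of one gives a left inverse of the other.
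\end{proof}

\subsection{A cone over the boundary}\label{sect:cone}
Let $g\geq2$ be arbitrary, and let $u$ be the last standard basis vector of $\Z^g$. Suppose that $Q\in\PP_{g-1}$ has minimum $m$ on non-zero integer vectors. The minimal vectors of $Q\oplus m$ are those of $Q$ together with $\pm u$. So the join of $\sigma_Q\oplus0$ with $uu^T$ is a cell of $T_g$.

These cells and their faces form a subcomplex of $T_g$ consisting of block diagonal matrices. It is the cone with base $T_{g-1}\oplus0$ and apex $uu^T$. Its quotient by $\Gamma_{g-1}$ is the cone $C_g$ on $L_{g-1}$, and we obtain a simplicial map of pairs
\[ \kappa:(C_g,L_{g-1})\To(L_g,\partial L_g). \]
Every singular matrix in $\PP_g^{\mathrm{rt}}$ is equivalent to one of the form $X\oplus0$. Moreover, the orbit of a semi-definite form with rational kernel determines, and is determined by, the isometry class of the lattice modulo that kernel. Hence $\kappa$ restricts to a bijection $L_{g-1}\to\partial L_g$, which is a homeomorphism by compactness. The exact sequence of the pair $(L_g,\partial L_g)$ thus reads
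\begin{equation}\label{eq:les}
H^{n-1}(L_{g-1})\overset{\delta_g}{\To}H^n(L_g,\partial L_g)\To H^n(L_g).
\end{equation}

\begin{lem}\label{lem:cone}
For $n\geq2$, the composite $\kappa^*\circ\delta_g$ is an isomorphism. In particular, $\delta_g$ is injective.
\end{lem}

\begin{proof}
By naturality, $\kappa^*\circ\delta_g$ is the connecting map $H^{n-1}(L_{g-1})\to H^n(C_g,L_{g-1})$, and the cone $C_g$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trop}]
By Lemmas \ref{lem:support} and \ref{lem:cells}, only the injectivity in (b) remains. Let $\omega\in\Omega_c^n(g)$; we may assume $n\geq5$. Since $\Phi$ preserves cells, the matrix $A$ is block diagonal on the cone above. Lemma \ref{lem:AL} gives $\kappa^*\omega_c=0$.

Suppose that $[\omega_c]$ vanishes in $H^n(L_g)$. By \eqref{eq:les}, its class in $H^n(L_g,\partial L_g)$ equals $\delta_g z$ for some $z$. Then $\kappa^*\delta_gz=0$, so $z=0$ by Lemma \ref{lem:cone}. Thus $[\omega_c]=0$ in $H^n_c(M_g)$, and $\omega=0$ by Proposition \ref{prop:Mg}.
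\end{proof}

\subsection{Cohomology of $\GL_g(\Z)$ and $\SL_g(\Z)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\log\det$ identifies $\PP_h/\Gamma_h$ with $M_h\times\R$. Therefore
\[ H^n(\Gamma_h)=H^n(M_h)\qquad\text{and}\qquad H_c^{n+1}(\Gamma_h)=H_c^n(M_h). \]
Proposition \ref{prop:Mg} gives $(ii)$ and the case $h=g$ of $(i)$, together with their left inverses. For $h>g$, the class of $\eta\in\Omega_{nc}(g)$ in $H^\bullet(\Gamma_h)$ restricts, along $X\mapsto X\oplus I_{h-g}$, to its class in $H^\bullet(\Gamma_g)$. This proves $(i)$. Restriction to a subgroup of finite index is injective on real cohomology, so $(iv)$ follows.

For $(iii)$, compose the injections of Theorem \ref{thm:trop} and Lemma \ref{lem:cone}:
\[ \Omega_c^n(g)\hookrightarrow H^n(L_g)\overset{\delta_{g+1}}{\To}H^{n+1}(L_{g+1},\partial L_{g+1})=H_c^{n+2}(\Gamma_{g+1}). \]

Finally, since $g+1$ is even, $\det$ is the orientation character of $\Gamma_{g+1}$ acting on $\PP_{g+1}$. Shapiro's lemma and Poincar\'e duality give
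\[ H^n(\SL_{g+1}(\Z))\cong H^n(\Gamma_{g+1})\oplus H^n(\Gamma_{g+1};\det)\cong H^n(\Gamma_{g+1})\oplus H_c^{d_{g+1}-n}(\Gamma_{g+1})^\vee . \]
The first summand contains $\Omega^n_{nc}(g)$ by $(i)$. The second surjects onto the dual of $\Omega_c^{d_{g+1}-n-2}(g)$ by $(iii)$. Choosing a section, and identifying this space with its dual by means of the monomial basis, gives $(v)$.
\end{proof}

\end{document}
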